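\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\eps}{\varepsilon}

\title[Sharp well-posedness under non-local boundary conditions]{Sharp well-posedness criteria for Lorentzian Dirac operators under non-local boundary conditions}
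\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirac equation on spatially compact spacetimes with timelike boundary, with a boundary condition imposed on each level set of a temporal function.
Bounded families of dissipative pseudolocal conditions give a well-posed problem in $L^2$, even if they are not elliptic and only measurable in time.
They have smooth solutions precisely if they are smooth in time.
For more general conditions an Osgood modulus of continuity suffices, either in space or, in the selfadjoint elliptic case, in time.
No non-Osgood modulus suffices.
This corrects and extends a theorem of B\"ar and Gehring, and it removes all additional geometric hypotheses from the $L^2$-theory of slicewise Atiyah--Patodi--Singer conditions.
\end{abstract}

\maketitle

\section*{Introduction}

On a globally hyperbolic spacetime with timelike boundary, initial values determine a Dirac field only after a boundary condition has been chosen.
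For smooth local conditions the theory goes back to Lax and Phillips \cite{LP} and to Rauch and Massey \cite{RM}.
It was developed on Lorentzian manifolds in \cite{GrM,GiM}.
Drago, Gro{\ss}e and Murro \cite{DGM} proposed to impose the non-local Atiyah--Patodi--Singer (APS) condition on each level set of a temporal function.

B\"ar and Gehring \cite{BG} introduced a general class of \emph{admissible} slicewise conditions, which are selfadjoint and elliptic on each slice and continuous in time.
Their main result, \cite[Theorem~4.1]{BG}, asserts that smooth data supported away from the boundary have a unique smooth solution.
To include APS they assume that the lapse is constant on the boundary of each slice, that the normal field is parallel in time, and that the boundary Dirac operators are invertible.
We know of no more general result on this problem.

The theorem of \cite{BG} is not correct as stated, because continuity in time does not produce smooth solutions (Example~\ref{ex:strip}).
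One would still hope that every admissible condition is well posed in $L^2$.
We show that this is false too, and we find the exact threshold.
A modulus of continuity $\omega$ in time guarantees well-posedness for selfadjoint elliptic conditions if and only if it satisfies the Osgood condition $\int_0^1 dh/\omega(h)=\infty$.

Our main positive result is that regularity in time can be traded entirely for regularity in space.
Write the boundary condition as $u_+=V_tu_-$, where $u_+$ and $u_-$ are the incoming and outgoing boundary values.
If $V_t$ is a bounded family of pseudodifferential operators whose principal symbols have norm at most one, then the Cauchy problem is well posed in $L^2$.
The family need only be measurable in $t$, and neither ellipticity nor selfadjointness is required.
In fact an Osgood modulus in space suffices, and this is again sharp.
For pseudodifferential families we also prove that the forward Cauchy problem has smooth solutions, as asserted in \cite{BG}, if and only if the family is smooth in time.
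The APS problem turns out to be well posed for any lapse and any normal field, also when eigenvalues cross zero.
Crossings do create singularities.

The proofs rest on a double null foliation near the boundary.
It shows that finite energy solutions have boundary values in $L^2(dt,H^{-1/2})$, which is just enough to control the flow of energy to high frequencies.
Tangential mollification and existence by duality are classical \cite{F,LP}, and for smooth elliptic families we use Kato's theory \cite{K,K2}.
Estimating an energy flux through dyadic shells is an idea from the study of Onsager's conjecture \cite{CCFS}.
The Osgood condition plays an analogous role for transport equations; see \cite{AB} for uniqueness and \cite{CK,LLT} for sharpness.

Section~\ref{sec:setup} fixes the setting and constructs the foliation, and Section~\ref{sec:trace} treats boundary values.
The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:ibvp}.
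Section~\ref{sec:smooth} deals with smooth solutions (Theorem~\ref{thm:smooth}) and Section~\ref{sec:sharp} with sharpness (Theorem~\ref{thm:sharp}).
Section~\ref{sec:aps} applies the results to pseudolocal and APS conditions.

\section{The Dirac operator on spacetimes with timelike boundary}\label{sec:setup}

\subsection{Standard setup}
As in \cite{BG}, let $(M,g)$ be a spatially compact globally hyperbolic spin manifold with timelike boundary.
Let $t$ be a Cauchy temporal function with gradient tangent to $\partial M$.
Then $M=\R\times\Sigma$ and $g=-N^2dt^2+g_t$. We put $Y=\partial\Sigma$ and $h_t=N^{-2}g_t$.
A conformal change and a unitary identification of the $L^2$-spaces of the slices turn the Dirac equation into
\[
L\psi:=(\partial_t+K_t)\psi=f,\qquad K_t=iD_t ,
\]
see \cite[Sections~3.3, 3.4]{BG}.
Here $D_t$ is a smooth family of formally selfadjoint operators on a fixed Hermitian bundle $E\to\Sigma$, of Dirac type for $h_t$.
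We write $\norm{\cdot}$ for the norm of $L^2(\Sigma,E)$, and $C^\infty_\cc$ for smooth sections with compact support away from the boundary.

The coefficient of the inward unit normal derivative in $K_t$ is a selfadjoint involution $\Gamma$ of $E|_Y$.
After composing the restriction to $Y$ with a smooth $t$-dependent bundle automorphism, we get a boundary map $R$ for which $\Gamma$ and the boundary scalar product are independent of $t$, and
\begin{equation}\label{eq:green}
\ip{K_t\psi}{\phi}+\ip{\psi}{K_t\phi}=-\ip{\Gamma R\psi}{R\phi}.
\end{equation}
In terms of the original spinor, the squared $L^2$-norm of $R\psi(t)$ is $\int_{\partial\Sigma_t}N|\psi|^2$.
We split $u=(u_+,u_-)$ according to the eigenbundles $E_\pm$ of $\Gamma$.

Choose a metric on $Y$ and a metric connection preserving $\Gamma$, and let $\Lambda=(1+\nabla^*\nabla)^{1/2}$.
The norm of $H^s=H^s(Y,E)$ is $\norm{u}_s=\norm{\Lambda^su}_{L^2}$.
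A family of operators on $Y$ has \emph{order $m$} if, for every $s\in\R$, it is bounded from $H^{s+m}$ to $H^s$, locally uniformly in $t$.
Since $\Lambda$ has scalar principal symbol, $[\Lambda,X_t]$ has order $m$ whenever $X_t$ is a locally bounded family of pseudodifferential operators of order $m$.

\subsection{Families of boundary conditions}

\begin{defi}\label{def:family}
A \emph{boundary family} is a weakly measurable family $P=\{P_t\}_{t\in\R}$ of projections of order $0$, not necessarily orthogonal. Put $B_t=P_tH^{1/2}$.
\begin{enumerate}[(1)]
\item $P$ is of \emph{graph type} if $P_tu=(V_tu_-,u_-)$ and, locally uniformly in $t$,
\begin{equation}\label{eq:contr}
V_t^*V_t\le 1+C\Lambda^{-1},\qquad V_tV_t^*\le 1+C\Lambda^{-1}.
\end{equation}
It is \emph{tame} if in addition $[\Lambda,V_t]$ has order $0$.
\item $P$ is \emph{elliptic} if each $B_t$ is a selfadjoint $\infty$-regular boundary condition for $D_t$ in the sense of \cite{BB}.
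\end{enumerate}
\end{defi}

Condition \eqref{eq:contr} holds for all contractions.
Condition (2) is the slicewise requirement in the definition of admissibility in \cite{BG}, and it involves only the principal symbol of $D_t$ along $Y$.
The graph normal form of \cite[Section~7]{BB} exhibits each such $B_t$ as the range of a projection of order $0$.
We use the following consequences of (2), see \cite[Theorems~7.11, 7.17]{BB}.
The space $B_t$ is its own orthogonal space for the form $\ip{\Gamma\cdot}{\cdot}$ on $H^{1/2}$.
The operator $D_t$ is selfadjoint on
\[
\D_t=\{\psi\in H^1(\Sigma):R\psi\in B_t\}.
\]
If $\psi\in\D_t$ and $D_t\psi\in H^k(\Sigma)$, then $\psi\in H^{k+1}(\Sigma)$.

A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.
It is \emph{Osgood} if $\int_0^1dh/\omega(h)=\infty$ or, equivalently, $\sum_j2^{-j}/\omega(2^{-j})=\infty$.
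The moduli $h$ and $h\log(1/h)$ are Osgood, whereas $h\log^{1+\eps}(1/h)$ and $h^{1-\eps}$ are not (all for small $h$).

\begin{defi}
$P$ is \emph{$\omega$-continuous in space}, respectively \emph{in time}, if
\[
\norm{[e^{ih\Lambda},P_t]}_{H^s\to H^s}\le C\omega(|h|),\quad\text{respectively}\quad
\norm{P_{t+h}-P_t}_{H^s\to H^s}\le C\omega(|h|),
\]
for $|s|\le2$ and $|h|\le1$, locally uniformly in $t$.
\end{defi}

Tame families are $\omega$-continuous in space with $\omega(h)=h$.
All these notions are invariant under smooth $t$-dependent unitary automorphisms of $E|_Y$ commuting with $\Gamma$.

Let $I=[0,b]$. Let $\F(I)$ be the space of weakly continuous $\psi\colon I\to L^2(\Sigma)$ such that $L\psi\in L^2(I\times\Sigma)$, in the sense of distributions in the interior.
Green's formula defines a distribution $R\psi$ on $(0,b)\times Y$, and Lemma~\ref{lem:trace} will show that $R\psi\in L^2(I,H^{-1/2})$.
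A \emph{weak solution} is a $\psi\in\F(I)$ with
\begin{equation}\label{eq:CP}
L\psi=f,\qquad \psi(0)=\psi_0,\qquad (1-P_t)R\psi(t)=0\ \text{ for almost all }t .
\end{equation}

\subsection{Adapting the temporal function}
The boundary condition refers to $t$ only along $\partial M$, so we may improve $t$ in the interior.

\begin{lem}\label{lem:normal}
Given a compact time interval, there is a Cauchy temporal function $\tau$ with $\tau=t$ and $d\tau=dt$ along $\partial M$ and with the following properties.
\begin{enumerate}[(a)]
\item The interiors of $\{t=c\}$ and $\{\tau=c\}$ lie in each other's domain of dependence, for every $c$.
\item Use $\tau$ in place of $t$. Then $\Sigma$ has a collar $[0,r_0)\times Y$ on which, for the given times and in a suitable unitary gauge, $|dr|_{h_t}=1$, the measure is $dr\,dy$, $R$ is restriction to $r=0$, and
\[
L=\partial_t+\Gamma\partial_r+Z(t,r).
\]
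Here $Z(t,r)$ is a smooth family of formally skew-adjoint first-order differential operators on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Solve the eikonal equation $g(dw_\pm,dw_\pm)=0$ with $w_\pm=t$ on $\partial M$, where the inward normal derivative of $w_\pm$ has sign $\pm$.
This problem is non-characteristic, so it has smooth solutions near any compact part of $\partial M$.
Put $t'=(w_++w_-)/2$ and $r=(w_+-w_-)/2$. Then
\begin{equation}\label{eq:null}
g(dt',dr)=0,\qquad g(dr,dr)=-g(dt',dt').
\end{equation}
Moreover, $r$ is a boundary defining function and $t'-t=O(r^2)$.
Let $\tau=t+\zeta(t)\chi(r/\delta)(t'-t)$, with cutoffs $\zeta$ and $\chi$ equal to $1$ near the given interval and near $0$.
Then $d\tau-dt=O(\delta)$ and $\tau-t=O(\delta r)$.
For small $\delta$ the function $\tau$ is therefore Cauchy temporal.
Also (a) holds, because a causal curve needs time at least $r/C$ to reach $\partial M$.

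By \eqref{eq:null}, the gradient flow of $\tau$ preserves $r$ near the boundary.
Thus in the new splitting $r$ is a function on $\Sigma$, and $|dr|_{h_t}=1$.
The coefficient of $\partial_r$ in $K_t$ is consequently a selfadjoint involution.
Choose a metric connection on $E$ over $\R\times\Sigma$ for which this involution is parallel on the collar.
Parallel transport along the $t$-lines, and then along the $r$-lines at one fixed time, makes it equal to $\Gamma$.
Finally, absorb the square root of the density of the measure into the sections.
\end{proof}

We use the classical theory without boundary \cite{F} freely.
It provides, for $L^2$-data, a unique solution, which is a limit of smooth solutions, is continuous in $L^2$, satisfies the energy identity, and propagates at most with the speed of light.

Embed $M$ into a spacetime without boundary as in \cite[Section~3.1]{BG}, and extend $f$ by zero.
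By (a), solving the equation there from $\{t=c\}$ to $\{\tau=c\}$ gives a map $\psi\mapsto U_c\psi+\phi_c$ between the $L^2$-spaces of these two slices.
The operator $U_c$ is unitary, and $\norm{\phi_c}\le C\norm f_{L^2}$.
Approximation by smooth data shows that $U_c$, $U_c^{-1}$ and $\phi_c$ are strongly continuous in $c$.
By finite propagation speed, these maps identify the weakly continuous solutions of $L\psi=f$ for $t$ with those for $\tau$.
Corresponding solutions agree on their common domain, so they have the same boundary values.
Strong continuity is preserved, and so is the norm if $f=0$.
\emph{In the proofs below we therefore assume that (b) holds}, on an interval as large as needed.

\section{Boundary values of weak solutions}\label{sec:trace}

Let $\mathcal H$ be a Hilbert space.
Suppose $w\colon I\to L^2(\R_+,\mathcal H)$ is weakly continuous and $(\partial_t\pm\partial_r)w=F\in L^2$.
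Integration along the lines $t\mp r=\mathrm{const}$ shows that $w$ is continuous, that $w(\cdot,0)\in L^2(I,\mathcal H)$, and that
\begin{equation}\label{eq:transport}
\big[\norm w^2\big]_{t_0}^{t_1}=\pm\int_{t_0}^{t_1}\norm{w(t,0)}_{\mathcal H}^2\,dt+2\Rea\int_{t_0}^{t_1}\ip Fw\,dt .
\end{equation}

Fix real functions $\chi_1,\chi_2$ on $\Sigma$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=\chi_1(r)$ is supported in the collar and equals $1$ near $Y$.
Fix $\beta\in C_c^\infty((-2,2),[0,1])$ with $\beta=1$ on $[-1,1]$, and put $J_\lambda=\beta(\Lambda/\lambda)$.
Throughout, $\lambda$ runs through $1,2,4,\dots$.
By Friedrichs' lemma, $[Z,J_\lambda]$ is uniformly bounded on $L^2$ and tends strongly to $0$.

\begin{lem}\label{lem:trace}
Let $\psi\in\F(I)$, $u=R\psi$ and $t_0<t_1$ in $I$. Then $u\in L^2(I,H^{-1/2})$, and
\begin{equation}\label{eq:trace}
\int_{t_0}^{t_1}\norm{u_-}_{-1/2}^2\le\norm{\psi(t_0)}^2+C\int_{t_0}^{t_1}\big(\norm\psi^2+\norm{L\psi}\norm\psi\big).
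\end{equation}
The same bound holds for $u_+$, with $\psi(t_1)$ in place of $\psi(t_0)$. Moreover,
\begin{equation}\label{eq:flux}
\big[\norm\psi^2\big]_{t_0}^{t_1}-2\Rea\int_{t_0}^{t_1}\ip{L\psi}\psi
=\lim_{\lambda\to\infty}\int_{t_0}^{t_1}\ip{\Gamma J_\lambda u}{J_\lambda u}.
\end{equation}
\end{lem}

\begin{proof}
Put $\phi=\chi_1\psi$.
Then $(\partial_t+\Gamma\partial_r)\phi=L\phi-Z\phi$ is square integrable with values in $H^{-1}$, so $u\in L^2(I,H^{-1})$.
Apply \eqref{eq:transport} to $\Lambda^{-1/2}J_\lambda\phi_\pm$.
The operators $\Lambda^{-1}J_\lambda^2Z$ are uniformly bounded on $L^2$, so letting $\lambda\to\infty$ gives the two trace bounds.

Now let $J$ be $J_\lambda$ or a difference of two such operators.
Since $Z$ is skew, \eqref{eq:transport} shows that $J\phi$ is continuous in $t$ and that
\begin{equation}\label{eq:Jenergy}
\big[\norm{J\phi}^2\big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\ip{\Gamma Ju}{Ju}+2\Rea\int_{t_0}^{t_1}\ip{LJ\phi}{J\phi}.
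\end{equation}
We have $LJ_\lambda\phi=J_\lambda L\phi+[Z,J_\lambda]\phi\to L\phi$ in $L^2$.
This proves \eqref{eq:flux} for $\chi_1\psi$.
The section $\chi_2\psi$ is supported in the interior, so it is continuous and satisfies the energy identity without boundary term.
Add the two identities. The terms containing $d\chi_i$ cancel because $\chi_1^2+\chi_2^2=1$.
\end{proof}

We will also need Green's formula
\begin{equation}\label{eq:Green2}
\big[\ip\psi\phi\big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\ip{L\psi}\phi+\ip\psi{L\phi}+\ip{\Gamma R\psi}{R\phi}
\end{equation}
for $\psi\in\F(I)$.
It holds if $\phi$ is supported in the collar, $\Lambda\phi\in C^0(I,L^2)$ and $\Lambda(\partial_t+\Gamma\partial_r)\phi\in L^2$.
To see this, polarize \eqref{eq:transport} and insert $\Lambda^{-1}\psi$ (cut off outside the support of $\phi$) and $\Lambda\phi$.
Hence it holds for all smooth $\phi$, and by density for all time-independent $\phi\in H^1(\Sigma)$.

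\section{Initial boundary value problems}\label{sec:ibvp}

\begin{thm}\label{thm:main}
Let $\omega$ be an Osgood modulus. Let $P$ be a boundary family which is
\begin{enumerate}[(i)]
\item of graph type and $\omega$-continuous in space, or
\item elliptic and $\omega$-continuous in time.
\end{enumerate}
Then for all $b>0$, $\psi_0\in L^2(\Sigma)$ and $f\in L^2(I\times\Sigma)$, problem \eqref{eq:CP} has exactly one weak solution.
It belongs to $C^0(I,L^2(\Sigma))$ and satisfies
\begin{equation}\label{eq:est}
\sup_{t\in I}\norm{\psi(t)}\le C_b\big(\norm{\psi_0}+\norm f_{L^2(I\times\Sigma)}\big).
\end{equation}
In case (ii), and in case (i) if the $V_t$ are unitary, the same holds backwards in time, and $\norm{\psi(t)}$ is constant when $f=0$.
\end{thm}

We first construct a solution, which requires no modulus of continuity.
We then show that \emph{every} weak solution is continuous and satisfies \eqref{eq:est}, which gives uniqueness.
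In the norm-preserving cases we will obtain the identity
\begin{equation}\label{eq:energy}
\big[\norm\psi^2\big]_{t_0}^{t_1}=2\Rea\int_{t_0}^{t_1}\ip f\psi .
\end{equation}
The backward statement follows by reversing time, which interchanges $E_+$ and $E_-$ and replaces a unitary $V_t$ by $V_t^*$.

\subsection{Existence of weak solutions}

\begin{prop}
If $P$ is elliptic or of graph type, then \eqref{eq:CP} has a weak solution.
\end{prop}

\begin{proof}
For $w\in C_c^\infty((0,b)\times Y)$ put $v=\Gamma(1-P_t^*)w$ and
\[
\phi(t,r)=\chi(r/\delta)\big(v_+(t-r),v_-(t+r)\big).
\]
Here $\chi$ is a cutoff equal to $1$ near $0$, and $\delta$ is so small that $\phi$ vanishes near $t=0$ and $t=b$.
The operator $\partial_t+\Gamma\partial_r$ acts only on the cutoff.
Hence $\phi\in\F(I)$, $R\phi=v$, and \eqref{eq:Green2} applies to $\phi$.
Let $\mathcal T$ be the span of these sections and of $C_c^\infty([0,b)\times(\Sigma\setminus Y))$.

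Let $\phi\in\mathcal T$ and $v=R\phi$.
In the elliptic case $v(t)$ is $\Gamma$-orthogonal to $B_t$, so $v(t)\in B_t$ and $\ip{\Gamma v}v=0$.
In the graph case $v_-=V_t^*v_+$, so $-\ip{\Gamma v}v\le C\norm{v_+}_{-1/2}^2$ by \eqref{eq:contr}.
Since $\phi(b)=0$, Lemma~\ref{lem:trace} gives in both cases
\[
\norm{\phi(t)}^2\le C\int_t^b\big(\norm\phi^2+\norm{L\phi}\norm\phi\big).
\]
Thus $\sup_t\norm{\phi(t)}\le C\int_I\norm{L\phi}$ by Gronwall's lemma.
The Hahn--Banach theorem now yields $\psi\in L^\infty(I,L^2)$ with
\[
\int_I\ip\psi{L\phi}+\int_I\ip f\phi+\ip{\psi_0}{\phi(0)}=0\qquad\text{for all }\phi\in\mathcal T.
\]
The interior test sections show that $L\psi=f$ and that $\psi$ has a weakly continuous representative with $\psi(0)=\psi_0$.
For the other test sections, comparison with \eqref{eq:Green2} gives $\int_I\ip{(1-P_t)R\psi}w=0$.
\end{proof}

\subsection{Energy estimate for families of graph type}\label{sub:graph}
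The Osgood condition enters only through the following observation:
\begin{equation}\label{eq:select}
a_\lambda\ge0,\quad\sum_\lambda a_\lambda<\infty\qquad\Longrightarrow\qquad\liminf_{\lambda\to\infty}\lambda\,\omega(1/\lambda)\,a_\lambda=0 .
\end{equation}
Put $|u|_\lambda=\norm{\min(1,\lambda/\Lambda)u}_0$.
Summing geometric series for each eigenvalue of $\Lambda$ gives
\begin{equation}\label{eq:sum}
\sum_\lambda\lambda^{-1}|u|_\lambda^2\le C\norm u_{-1/2}^2 .
\end{equation}

Assume (i). Let $\psi$ be a weak solution and $u=R\psi$.
By Lemma~\ref{lem:trace}, \eqref{eq:sum} and \eqref{eq:select}, the numbers
\[
\eps_\lambda=\omega(1/\lambda)\int_I|u|_\lambda^2\,dt
\]
tend to zero along a subsequence.

Write $J_\lambda=\int\hat\beta(h)e^{ih\Lambda/\lambda}dh$ and use $\omega(|h|/\lambda)\le(1+|h|)\omega(1/\lambda)$.
This shows that $[J_\lambda,V_t]$ has norm at most $C\omega(1/\lambda)$ on $H^s$ for $|s|\le1$.
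We claim that $e_\lambda=[J_\lambda,V_t]u_-$ satisfies
\begin{equation}\label{eq:comm}
\norm{e_\lambda}_s\le C\lambda^s\omega(1/\lambda)|u|_\lambda,\qquad s=0,1 .
\end{equation}
For the spectral component of $u_-$ with $\Lambda\le2\lambda$, use the commutator bound on $H^s$.
On the remaining component the commutator equals $J_\lambda V_t$, so its values have frequency at most $2\lambda$.
There we use the bound on $H^{-1}$ together with $\norm\cdot_s\le(2\lambda)^{s+1}\norm\cdot_{-1}$.
This proves \eqref{eq:comm}.

The boundary condition gives $J_\lambda u_+=V_tJ_\lambda u_-+e_\lambda$.
Since $\norm{J_\lambda u}_0\le2|u|_\lambda$, we get
\[
\int_{t_0}^{t_1}\ip{\Gamma J_\lambda u}{J_\lambda u}
=\int_{t_0}^{t_1}\big(\norm{V_tJ_\lambda u_-}_0^2-\norm{J_\lambda u_-}_0^2\big)+O(\eps_\lambda).
\]
Pass to the limit along the subsequence.
By \eqref{eq:contr}, the right-hand side of \eqref{eq:flux} is at most $C\int_{t_0}^{t_1}\norm{u_-}_{-1/2}^2$.
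Now \eqref{eq:trace} and Gronwall's lemma yield \eqref{eq:est}.
For unitary $V_t$ the limit is zero, which is \eqref{eq:energy}.

It remains to prove continuity.
Let $\lambda<\mu$ belong to the subsequence, and put $J=J_\mu-J_\lambda$.
Then $Ju_+=V_tJu_-+e_\mu-e_\lambda$, and
\[
\norm{Ju}_0\le2|u|_\mu,\qquad\norm{Ju}_{-1}\le\lambda^{-1}|u|_\lambda .
\]
Pair $V_tJu_-$ with $e_\mu$ in $L^2$, and with $e_\lambda$ in the duality of $H^{-1}$ and $H^1$.
By \eqref{eq:comm} and \eqref{eq:contr},
\[
\int_0^t\ip{\Gamma Ju}{Ju}\le C\int_I\norm{Ju}_{-1/2}^2+C(\eps_\lambda+\eps_\mu),
\]
which tends to zero uniformly in $t$ as $\lambda,\mu\to\infty$.
By \eqref{eq:Jenergy}, the continuous sections $J_\lambda\chi_1\psi$ converge uniformly in $t$ along the subsequence.
Hence $\chi_1\psi$ is continuous, and so is $\psi$. This proves case (i).

\subsection{Energy estimate for elliptic families}
Assume (ii). We freeze the boundary condition at a time $\sigma\in[0,b+1]$ and regard $K_\sigma$ as a skew-adjoint operator with domain $\D_\sigma$. Put
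\[
S_\sigma=(1-K_\sigma^2)^{1/2},\qquad G_\sigma=\lambda(\lambda+K_\sigma)^{-1},\qquad
Q_\sigma=G_\sigma^*G_\sigma=\tfrac12(G_\sigma+G_\sigma^*).
\]

\smallskip\noindent\emph{Step 1: Uniform bounds.}
For $k=0,1$ and $\phi\in\D_\sigma\cap H^{k+1}$ we have
\[
\norm\phi_{H^{k+1}}\le C(\norm{K_\sigma\phi}_{H^k}+\norm\phi),
\]
uniformly in $\sigma$.
For a fixed $\sigma_0$ this follows from the closed graph theorem.
For $\sigma$ near $\sigma_0$, subtract from $\phi$ an extension of $(P_\sigma-P_{\sigma_0})R\phi$ and absorb the resulting small terms.

Interpolate the inclusions $H_0^1\subset\D_\sigma\subset H^1$ with $L^2$, and recall that $H_0^{1/4}=H^{1/4}$.
This and duality show that $\norm{S_\sigma^{\pm1/4}\phi}$ is uniformly equivalent to $\norm{S_0^{\pm1/4}\phi}$. Put
\[
[\phi]_{\lambda,\sigma}=\norm{\min(S_\sigma/\lambda,\lambda/S_\sigma)^{1/4}\phi},\qquad[\phi]_\lambda=[\phi]_{\lambda,0}.
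\]
Splitting $\phi$ into its components with $S_0\le\lambda$ and $S_0>\lambda$ gives $[\phi]_{\lambda,\sigma}\le C[\phi]_\lambda$.
Also $\sum_\lambda[\phi]_\lambda^2\le C\norm\phi^2$.

We claim that
\begin{equation}\label{eq:RG}
\norm{RG_\sigma\phi}_0+\norm{RG_\sigma^*\phi}_0\le C\lambda^{1/2}[\phi]_\lambda,\qquad
\norm{RQ_\sigma\phi}_1\le C\lambda^{3/2}[\phi]_\lambda .
\end{equation}
Decompose $\phi=\sum\phi_\nu$ dyadically, with $\nu\le S_\sigma<2\nu$ on $\phi_\nu$.
On this spectral subspace $G_\sigma$ has norm at most $\min(1,\lambda/\nu)$.
By the trace inequality $\norm{R\cdot}_m^2\le C\norm\cdot_{H^m}\norm\cdot_{H^{m+1}}$, the map $R$ into $H^m$ has norm at most $C\nu^{m+1/2}$ there, for $m=0,1$.
Thus $\phi_\nu$ contributes at most
\[
C\lambda^{m+1/2}\min(\nu/\lambda,\lambda/\nu)^{1/2}\norm{\phi_\nu}.
\]
Summing with the Cauchy--Schwarz inequality proves \eqref{eq:RG}.

Finally, put $\delta_\lambda(\phi)=\lambda^{-1}\sup_\sigma(\norm{G_\sigma\phi}_{H^1}+\norm{Q_\sigma\phi}_{H^1})\le C\norm\phi$.
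As $\lambda\to\infty$, we have $\delta_\lambda(\phi)\to0$ and $Q_\sigma\phi\to\phi$ uniformly in $\sigma$.
This is clear for $\phi\in H_0^1$ and follows in general by density.

\smallskip\noindent\emph{Step 2: The low-frequency energy.}
Let $\psi$ be a weak solution, $u=R\psi$, and $q(\sigma,t)=\ip{Q_\sigma\psi(t)}{\psi(t)}$.
Let $|\sigma-t|\le1/\lambda$.
With $x=G_\sigma\psi(t)$ and $z=G_t^*\psi(t)$, formula \eqref{eq:green} gives
\[
\lambda\big(q(\sigma,t)-q(t,t)\big)=\Rea\big(\ip{(K_t-K_\sigma)x}z+\ip{\Gamma Rx}{Rz}\big).
\]
Since $B_t$ is $\Gamma$-isotropic, $\ip{\Gamma Rx}{Rz}=\ip{\Gamma(P_\sigma-P_t)Rx}{Rz}$. Hence
\begin{equation}\label{eq:q1}
\lambda|q(\sigma,t)-q(t,t)|\le C\delta_\lambda(\psi)\norm\psi+C\lambda\omega(1/\lambda)[\psi]_\lambda^2 .
\end{equation}
The same computation shows that $Q_\sigma$ is norm continuous in $\sigma$.

By \eqref{eq:Green2}, $\partial_t\psi$ is square integrable with values in the dual of $H^1(\Sigma)$.
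The operator $G_\sigma$ maps this dual boundedly to $L^2$.
So $q=\norm{G_\sigma\psi}^2$ is absolutely continuous in $t$, and
\[
\partial_tq=2\Rea\big(\ip f{Q_\sigma\psi}+\ip\psi{K_tQ_\sigma\psi}+\ip{\Gamma u}{RQ_\sigma\psi}\big).
\]
In the second term we may replace $K_t$ by $K_t-K_\sigma$, because $K_\sigma Q_\sigma$ is skew-adjoint.
By the boundary condition, the third term equals $\ip{\Gamma u}{(P_\sigma-P_t)RQ_\sigma\psi}$.
Split $u$ at $\Lambda=\lambda$.
Pair the low frequencies in $L^2$, and the high frequencies in the duality of $H^{-1}$ and $H^1$.
Then \eqref{eq:RG} gives
\begin{equation}\label{eq:q2}
|\partial_tq-2\Rea\ip f{Q_\sigma\psi}|\le C\delta_\lambda(\psi)\norm\psi+C\omega(1/\lambda)\lambda^{1/2}|u|_\lambda[\psi]_\lambda .
\end{equation}

\smallskip\noindent\emph{Step 3: Averaging.}
The function $F_\lambda(t)=\lambda\int_t^{t+1/\lambda}q(\sigma,t)\,d\sigma$ is absolutely continuous, with
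\[
F_\lambda'(t)=\lambda\big(q(t+\tfrac1\lambda,t)-q(t,t)\big)+\lambda\int_t^{t+1/\lambda}\partial_tq(\sigma,t)\,d\sigma .
\]
By \eqref{eq:q1}, \eqref{eq:q2} and dominated convergence,
\[
\Big|[F_\lambda]_{t_0}^{t_1}-2\Rea\int_{t_0}^{t_1}\ip f\psi\Big|\le o(1)+C\lambda\omega(1/\lambda)\int_I\big([\psi]_\lambda^2+\lambda^{-1}|u|_\lambda^2\big).
\]
The last integrals are summable over $\lambda$, and $F_\lambda(t)\to\norm{\psi(t)}^2$ for every $t$.
Thus \eqref{eq:select} yields \eqref{eq:energy}.
This implies \eqref{eq:est} and the continuity of $\norm{\psi(t)}$, hence that of $\psi$.
Theorem~\ref{thm:main} is proved.\qed

\section{Smooth solutions}\label{sec:smooth}

We call a family $X_t$ of continuous operators on $C^\infty(Y)$ \emph{smooth} if $X_tv$ is smooth on $\R\times Y$ for every smooth $v$.
By the Banach--Steinhaus theorem, given $m$ and $s$, such a family is locally of class $C^m$ in the operator norm $H^{s'}\to H^s$ for some $s'$.

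Let $(f,\psi_0)$ be smooth data.
By Borel's lemma there is a smooth $\phi$ with $\phi(0)=\psi_0$ such that $L\phi-f$ vanishes to infinite order at $t=0$, and its Taylor series in $t$ is unique.
For smooth $P$, the data are \emph{compatible} if $(1-P_t)R\phi$ vanishes to infinite order at $t=0$.
Data in $C^\infty_\cc$, as considered in \cite{BG}, are always compatible.

\begin{thm}\label{thm:smooth}
\begin{enumerate}[(a)]
\item Let $P$ be tame and smooth, or elliptic and $C^\infty$ in $t$ in the operator norm of every $H^s$.
Then the solution of \eqref{eq:CP} is smooth if and only if the data are smooth and compatible.
It depends continuously on such data in the $C^\infty$-topology.
\item Let $P$ be tame.
Suppose the solution is smooth for all $b$, $\psi_0=0$ and all $f\in C^\infty_\cc$ supported in $\{t>0\}$.
Then $V_t$ agrees for almost all $t>0$ with a family that is smooth on $(0,\infty)$.
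\end{enumerate}
\end{thm}

In (a), the necessity of the conditions is clear, and continuous dependence will follow from \eqref{eq:est} and the closed graph theorem.
For sufficiency, subtract from $\phi$ a smooth extension of $(1-P_t)R\phi$ which vanishes to infinite order at $t=0$.
Then $\phi$ satisfies the boundary condition, and we may consider $\psi-\phi$, extended by zero to $t<0$.
It therefore suffices to treat smooth sources and solutions which vanish in the past.
This problem is not affected by the passage from $t$ to $\tau$, and we may enlarge $I$.

\subsection{Tame families}

\begin{lem}\label{lem:tan}
Let $P$ be tame.
Let $w\in\F(I)$ be supported in $\{r\le r_0/2\}$ with $w(0)=0$, and put $u=Rw$ and $\eta=u_+-V_tu_-$.
Then for every $k\in\mathbb N_0$,
\[
\sup_t\norm{\Lambda^kw(t)}^2+\int_I\norm u_{k-1/2}^2\le C_k\int_I\big(\norm{\Lambda^kLw}^2+\norm\eta_{k+1/2}^2\big).
\]
\end{lem}

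\begin{proof}
Put $j=(1+\eps\Lambda)^{-1}$ and $X=\Lambda^kj^{k+1}$.
All orders below are uniform in $0<\eps\le1$.
The operator $j$ has order $0$, and $\eps j$ has order $-1$.
Since $jTj^{-1}=jT+\eps jT\Lambda$, conjugation by $j$ preserves orders, and so does conjugation by $\Lambda$.
If $T$ and $[\Lambda,T]$ have order $m$, then
\[
jTj^{-1}-T=-\eps j[\Lambda,T]\qquad\text{and}\qquad\Lambda T\Lambda^{-1}-T=[\Lambda,T]\Lambda^{-1}
\]
have order $m-1$.
By telescoping, $XZX^{-1}-Z$ has order $0$ and $XV_tX^{-1}-V_t$ has order $-1$.

Hence $\phi=Xw\in\F(I)$ satisfies $\norm{L\phi}\le\norm{XLw}+C\norm\phi$.
Its boundary value $v=Xu$ lies in $L^2(I,H^{1/2})$, and
\[
\norm{v_+-V_tv_-}_{1/2}\le C\norm{v_-}_{-1/2}+\norm{X\eta}_{1/2}.
\]
With \eqref{eq:contr} this gives $\ip{\Gamma v}v\le C\norm{v_-}_{-1/2}^2+C\norm{X\eta}_{1/2}^2$.
Apply Lemma~\ref{lem:trace} to $\phi$, use Gronwall's lemma, and let $\eps\to0$.
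\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(a) for tame families]
Let $f$ and $\psi$ vanish for $t\le t_0$.
The theory without boundary gives a smooth $\bar\psi$ with $L\bar\psi=f$, vanishing for $t\le t_0$.
Then $w=\psi-\bar\psi$ solves $Lw=0$, and $\eta=Rw_+-V_tRw_-$ is smooth.
By finite propagation speed, $w$ is supported in $\{r\le r_0/2\}$ for $t\le t_0+r_0/2$.
We work on this range of times.

Let $\mathcal C_m$ be the class of sections, on the collar or on the boundary, that vanish for $t\le t_0$ and have $\partial_t^i\Lambda^k$-derivatives in $L^2$ for all $i\le m$ and all $k$.
We claim that for any $w\in\F$ with the above support,
\[
Lw,\ \eta\in\mathcal C_m\quad\Longrightarrow\quad w,\ Rw\in\mathcal C_m .
\]
For $m=0$ this is Lemma~\ref{lem:tan}.
Assume it for $m$, and let $Lw,\eta\in\mathcal C_{m+1}$.
Backward difference quotients in $t$, denoted by a superscript $h$, satisfy
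\[
Lw^h=(Lw)^h-Z^hw(\cdot-h),\qquad Rw^h_+-V_tRw^h_-=\eta^h+V^hRw_-(\cdot-h).
\]
The right-hand sides are bounded in $\mathcal C_0$.
By Lemma~\ref{lem:tan}, $\partial_tw$ is bounded in $L^2(\Sigma)$.
It belongs to $\F$, and its data $\partial_tLw-\dot Zw$ and $\dot\eta+\dot VRw_-$ lie in $\mathcal C_m$.
The induction hypothesis, applied to $\partial_tw$, proves the claim.

The equation $\Gamma\partial_rw=-\partial_tw-Zw$ now supplies the normal derivatives.
So $\psi$ is smooth for $t<t_0+r_0/2$.
To continue, replace $\psi$ by $\theta(t)\psi$, where $\theta$ passes from $0$ to $1$ shortly before this time.
The new source $\theta f+\dot\theta\psi$ is smooth, so finitely many repetitions cover $I$.
\end{proof}

\subsection{Elliptic families}
We use the following form of Kato's theorem \cite{K}, \cite[Chapter~5]{Pazy}.
Let $A_t\colon\D\to L^2$ be a smooth family with fixed domain.
Suppose it is a uniformly bounded perturbation of operators that are skew-adjoint for equivalent scalar products depending smoothly on $t$.
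Then $\dot\phi+A_t\phi=F$, $\phi(0)=0$ has a unique solution in $C^1(I,L^2)\cap C^0(I,\D)$ for each $F\in C^1(I,L^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(a) for elliptic families]
Let $X_t=\chi_1(r)[\dot P_t,P_t]$ act in the variable $y$.
This is a smooth family of bounded operators on each $H^k(\Sigma)$.
Hence so are the solution $W_t$ of $\dot W=XW$, $W_0=1$, and its inverse.
Since $\dot P=[[\dot P,P],P]$, the operator induced by $W_t$ on $r=0$ conjugates $P_0$ to $P_t$, cf.\ \cite[II.4.2]{K2}.
Thus $W_t\D_0=\D_t$.
For $\phi=e^{-ct}W_t^{-1}\psi$ the problem becomes
\[
\dot\phi+A_t\phi=F,\qquad A_t=W_t^{-1}(K_t+X_t+c)W_t\ \text{ on }\D_0,
\]
with $F$ smooth and vanishing in the past.
Kato's theorem applies with the norms $\norm{W_t\cdot}$.
For large $c$ the $A_t$ are invertible.

Let $\phi_1$ solve
\[
\dot\phi_1+(A-\dot AA^{-1})\phi_1=\dot F-\dot AA^{-1}F ,
\]
which is a problem of the same abstract kind.
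Differentiation shows that $\tilde\phi=A^{-1}(F-\phi_1)$ has derivative $\phi_1$, so $\tilde\phi=\phi$.
By induction, $\phi\in C^\infty(I,L^2)$.
By elliptic regularity, $A_t\colon\D_0\cap H^{k+1}\to H^k$ is a smooth family of isomorphisms.
The equation $\phi=A^{-1}(F-\dot\phi)$ therefore gives $\phi\in C^\infty(I,H^k)$ for every $k$.
By Theorem~\ref{thm:main}, the smooth section $e^{ct}W_t\phi$ is the weak solution.
\end{proof}

\subsection{Necessity of smoothness}
We recover $V_t$ by sending short pulses to the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(b)]
Fix $t_*>0$ and a small $\delta>0$.
Let $\rho\in C_c^\infty(-\delta,\delta)$ with $\rho(0)=1$, and let $\chi(r)$ equal $1$ for $r\le\delta$ and $0$ for $r\ge2\delta$.
Write $Z_{\pm\pm}$ for the blocks of $Z$.
Given $v\in C^\infty(Y,E_-)$, solve
\[
(\partial_t-\partial_r+Z_{--})\tilde v=0,\qquad\tilde v|_{r=0}=v .
\]
This is a symmetric hyperbolic system on $Y$ along each line $t+r=\mathrm{const}$.
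For $z\ge1$ and $|t_1-t_*|\le\delta$ put
\[
p=\rho\big(z(t+r-t_1)\big),\qquad\phi=(0,\chi p\tilde v),\qquad f=(0,-\chi'p\tilde v)\in C^\infty_\cc .
\]
Let $\psi$ be the solution with source $f$, which is smooth by hypothesis.
Then $w=\psi-\phi$ satisfies
\[
Lw=-(Z_{+-}\phi_-,0),\qquad Rw_+-V_tRw_-=pV_tv .
\]
For $t\le t_*+2\delta$ it is supported in $\{r\le8\delta\}$.
Since $p$ has $L^2$-norm $O(z^{-1/2})$ in $t$, Lemma~\ref{lem:tan} gives, for $s\in\mathbb N_0$,
\[
\int\big(\norm{\Lambda^{s+2}w}^2+\norm{\Lambda^{s+1}Lw}^2+\norm{Rw}_{s+1}^2\big)dt\le Cz^{-1}\norm v_{s+3}^2 .
\]
Integrate $(\partial_t+\partial_r)\norm{w_+(t,r)}_{s+1}^2$ over $\{t+r\le t_1\}$.
This shows that the integral of $\norm{w_+}_{s+1}^2$ along the line $t+r=t_1$ obeys the same bound.
On this line $(\partial_t-\partial_r+Z_{--})w_-=-Z_{-+}w_+$, and $w_-$ vanishes for large $r$.
The $H^s$-estimate for this symmetric hyperbolic system yields
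\begin{equation}\label{eq:pulse}
\norm{R\psi_-(t_1)-v}_s=\norm{Rw_-(t_1)}_s\le C_sz^{-1/2}\norm v_{s+3}.
\end{equation}

Write $R\psi_\pm(t_1)=\Phi^z_\pm(t_1)v$, where $\psi$ itself depends on $t_1$.
The sources $f$ are supported in a fixed compact set, and $f\mapsto\psi$ is continuous in $C^\infty$ by the closed graph theorem.
Hence $\Phi^z_\pm(t_1)v$ is smooth in $t_1$, and each of its $C^m$-seminorms is at most $Cz^M\norm v_M$ for some $M=M(m)$.
For fixed $z$ and $v$ we have $\Phi_+^z(t)v=V_t\Phi_-^z(t)v$ for almost all $t$.
Indeed, off one null set the boundary condition holds for all rational parameters $t_1$, and hence for all $t_1$ by continuity.

Let $v_k$, $k\ge1$, be an orthonormal eigenbasis of $\Lambda$ in $L^2(Y,E_-)$ with increasing eigenvalues $\mu_k$.
Put $z_k=c\,k^2\mu_k^8$ and $\Phi_\pm(t)v_k=\Phi_\pm^{z_k}(t)v_k$.
By Weyl's law and the polynomial bounds, this defines smooth families on $C^\infty(Y)$.
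By \eqref{eq:pulse} and the Cauchy--Schwarz inequality,
\[
\norm{(\Phi_-(t)-1)v}_{s+1}\le C_sc^{-1/2}\norm v_s .
\]
For large $c$, the operator $\Phi_-(t)$ is thus invertible on $L^2$.
The identity $\Phi_-^{-1}=1-(\Phi_--1)\Phi_-^{-1}$ shows inductively that the inverse is uniformly bounded on each $H^s$, $s\in\mathbb N_0$.
By the resolvent identity it is a smooth family.
So $V_t=\Phi_+(t)\Phi_-(t)^{-1}$ for almost all $t$ near $t_*$, and the right-hand side is smooth.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We use one result of \cite{BG}, namely Theorem~6.1 there.
In the flat examples below it says that $H^s$-norm continuous families of \emph{Grassmannian projections} are admissible, and in particular elliptic in our sense.
Such a projection has the form
\begin{equation}\label{eq:grass}
P_t=\frac12\begin{pmatrix}1&V_t\\V_t^*&1\end{pmatrix},
\end{equation}
where $V_t$ is a unitary classical pseudodifferential operator.
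One requires in addition that $P_t$ minus the positive spectral projection of the boundary operator be elliptic.
The range of $P_t$ is the graph of $V_t$.

\begin{ex}\label{ex:strip}
On the flat strip $\R\times[0,1]$ we have $L=\partial_t+\operatorname{diag}(1,-1)\partial_r$.
Take $V_t=e^{i\alpha(t)}$ at $r=0$ and $V_t=1$ at $r=1$.
This is admissible for every continuous real function $\alpha$.
For $f=0$ and $0<t-r<1$ the solution satisfies
\[
\psi_+(t,r)=e^{i\alpha(t-r)}\psi_-(0,t-r).
\]
It is in general no smoother than $\alpha$, contrary to \cite[Theorem~4.1]{BG}.
The proof there asserts that $\psi(t)$ lies in the domain of every power of $D_t$ on $\D_t$.
Even for smooth $\alpha$ this fails whenever $\dot\alpha(t)\psi_-(t,0)\ne0$, as one sees by differentiating the boundary condition.
\end{ex}

Below the Osgood threshold even the $L^2$-theory fails.

\begin{thm}\label{thm:sharp}
Let $\omega$ be any modulus which is not Osgood.
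On the flat spacetime $\R\times[0,1]\times S^1$ there is a smooth family of unitary operators $V_t$ with the following properties.
The projections \eqref{eq:grass} are Grassmannian and $\omega$-continuous both in space and in time, and on $I=[0,2]$:
\begin{enumerate}[(a)]
\item there is a nonzero weak solution with $f=0$ and $\psi_0=0$;
\item for $f=0$ and some $\psi_0\in C^\infty_\cc$, no weak solution belongs to $C^0(I,L^2)$.
\end{enumerate}
\end{thm}

Here ``smooth'' is meant in the strong sense of Section~\ref{sec:smooth}.
The boundary condition is admissible in the sense of \cite{BG}, and it is both elliptic and of graph type.
Thus the Osgood condition is optimal in both parts of Theorem~\ref{thm:main}.

\begin{proof}
We drive a surface wave to infinite frequency in finite time.
With the periodic spin structure on $S^1=\R/2\pi\mathbb Z$ and the Pauli matrices $\sigma_i$, we have $L=\partial_t+\sigma_3\partial_r+\sigma_1\partial_y$.
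At $r=1$ we always take $V_t=1$.

\smallskip\noindent\emph{Step 1: Surface waves.}
For $0<\theta<\pi$ put
\[
p(\rho)=e^{-\rho\sin\theta}(e^{i\theta},1),\qquad q=(i\sin\theta)^{-1}\partial_\theta p,\qquad T=\sigma_3\partial_\rho+i\sigma_1-i\cos\theta .
\]
Then $Tp=0$, and differentiating in $\theta$ gives $Tq=-p$.
From now on $\theta=\pi/4$.
For $k\in\mathbb N$ and a function $x(t)$ put $e_k=e^{ik(y-t\cos\theta)}$ and $\Psi_k[x]=e_k\,(x\,p(kr)+k^{-1}\dot x\,q(kr))$. Then
\begin{equation}\label{eq:wave}
L\Psi_k[x]=k^{-1}\ddot x\,e_k\,q(kr),\qquad
\Psi_k[x]\big|_{r=0}=e_k\Big(e^{i\theta}\big(x+\tfrac{\dot x}{k\sin\theta}\big),\,x\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: The boundary condition.}
Put $\eps_j=\min(\omega(2^{-j}),2^{-j/2})$ and $\ell_j=2^{-j}/\eps_j$.
Both sequences are summable, because $\omega$ is not Osgood.
For $j\ge j_0$, with $j_0$ large, place consecutive intervals $I_j\subset(0,1)$ of length $\ell_j$ so that they accumulate at $t=1$.
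On $I_j$ put $k=2^j$.
Let $\varphi$ be the rescaling to $I_j$ of a fixed smooth function which equals $0$ near the left end point and $\pi/2$ near the right one. Put
\[
\alpha=\frac{\dot\varphi}{\sqrt2\,k\sin\theta}=O(\eps_j).
\]
At $r=0$ define $V_t$ by
\begin{align*}
V_te_k&=e^{i\theta}(\cos\alpha\,e_k+\sin\alpha\,e_{2k}),\\
V_te_{2k}&=e^{i\theta}(-\sin\alpha\,e_k+\cos\alpha\,e_{2k}),
\end{align*}
and by $V_t=e^{i\theta}$ on all other Fourier modes.
On the mirror intervals $2-I_j$ use the same formulas with $\varphi(2-t)$ in place of $\varphi(t)$.
At all other times put $V_t=e^{i\theta}$.

Each $V_t$ is unitary and differs from a constant by a smoothing operator.
The symbol of the positive spectral projection of the boundary operator has range $\mathbb C(1,\pm i)$.
This differs from $\mathbb C(e^{i\theta},1)$ and $\mathbb C(1,1)$, so the projections are Grassmannian.

On $I_j$ and $2-I_j$, the $m$-th time derivative of $V_t-e^{i\theta}$ involves only the modes $k$ and $2k$.
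It is $O(\eps_jk^m)$ on every $H^s$.
Hence $V_t$ is a smooth family.
Moreover, both $[e^{ih\Lambda},V_t]$ and the increments of $V_t$ over a time $|h|$ within one such interval have norm at most
\[
C\eps_j\min(1,2^j|h|)\le C\omega(|h|),
\]
by concavity.
Since $V_t=e^{i\theta}$ at the end points of all intervals, $\omega$-continuity follows.

\smallskip\noindent\emph{Step 3: An approximate solution.}
On $I_j$ put $x_1=\sqrt k\cos\varphi$ and $x_2=\sqrt{2k}\sin\varphi$. Then
\[
\frac{\dot x_1}{k\sin\theta}=-\alpha x_2,\qquad\frac{\dot x_2}{2k\sin\theta}=\alpha x_1 .
\]
By \eqref{eq:wave}, the boundary value $u$ of $\Psi_k[x_1]+\Psi_{2k}[x_2]$ satisfies the boundary condition to first order in $\alpha$.
The defect $d=V_tu_--u_+$ lies in the modes $k$ and $2k$, with $d=O(\sqrt k\,\eps_j^2)$ and $\dot d=O(k^{3/2}\eps_j^2)$.
With a cutoff $\chi$ equal to $1$ near $r=0$ and to $0$ near $r=1$, put
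\[
\Phi=\chi(r)\big(\Psi_k[x_1]+\Psi_{2k}[x_2]+e^{-kr}(d,0)\big).
\]
These sections fit together smoothly for consecutive $j$, and they satisfy the boundary condition exactly.

We have $\ddot x_i=O(\sqrt k\,\ell_j^{-2})$ and $\ell_j^{-1}=k\eps_j$.
The profiles $q(kr)$ and $e^{-kr}$ have $L^2$-norm $O(k^{-1/2})$.
The cutoff error is exponentially small in $k$, while $\eps_j\ge c/k$.
Therefore $\norm{L\Phi}\le Ck\eps_j^2$ on $I_j$, and
\[
\int_{I_j}\norm{L\Phi}\,dt\le C\eps_j .
\]
As $t\nearrow1$, the norm $\norm{\Phi(t)}$ tends to $c_0=(2\pi/\sin\theta)^{1/2}$, whereas $\Phi(t)$ tends weakly to $0$.

\smallskip\noindent\emph{Step 4: Conclusion.}
On compact intervals not containing $t=1$ the family is tame.
So Theorem~\ref{thm:main} provides unitary solution operators $U(t,s)$ for $s,t<1$.
By \eqref{eq:energy},
\[
\norm{\Phi(t)-U(t,s)\Phi(s)}\le\int_s^t\norm{L\Phi}\qquad(s<t<1).
\]
Since $\sum\eps_j<\infty$, the limit $\psi_*=\lim_{s\nearrow1}U(0,s)\Phi(s)$ exists and has norm $c_0$.
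Moreover $U(t,0)\psi_*-\Phi(t)\to0$, so $U(t,0)\psi_*$ tends weakly to $0$ as $t\nearrow1$.

Choose $\psi_0\in C^\infty_\cc$ with $\norm{\psi_0-\psi_*}<c_0/2$.
Every weak solution with these data equals $U(t,0)\psi_0$ for $t<1$, and so has constant norm greater than $c_0/2$ there.
Its value at $t=1$ is the weak limit, which has norm less than $c_0/2$.
This proves (b).

The same construction on the mirror intervals gives a solution on $(1,2]$ of norm $c_0$ which tends weakly to $0$ as $t\searrow1$.
Its extension by zero proves (a).
\end{proof}

\begin{rem}
Ellipticity cannot be omitted from Theorem~\ref{thm:main}(ii).
Repeat the construction with $\theta=\pi/2$ and $\eps_j=j^22^{-j}$, so that $\ell_j=j^{-2}$.
Then $e_k$ is independent of $t$, and $\partial_t^m(V_t-i)=O(j^{2m+2}2^{-j})$ on $I_j$ and $2-I_j$.
The unitary family $V_t$ is now $C^\infty$ in the operator norm of every $H^s$, yet (a) and (b) still hold.
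\end{rem}

\section{Pseudolocal boundary conditions}\label{sec:aps}

\subsection{Pseudodifferential families}

\begin{cor}\label{cor:psdo}
Let $V_t$ be a weakly measurable, locally bounded family of classical pseudodifferential operators of order $0$ from $E_-$ to $E_+$.
Suppose their principal symbols have norm at most $1$.
Then the condition $R\psi_+=V_tR\psi_-$ is tame, so Theorems~\ref{thm:main} and~\ref{thm:smooth} apply.
\end{cor}

\begin{proof}
The commutator $[\Lambda,V_t]$ has order $0$.
The operators $1-V_t^*V_t$ and $1-V_tV_t^*$ have nonnegative principal symbols.
By the sharp G{\aa}rding inequality for systems \cite[Section~18.1]{H}, they are bounded below by $-C\Lambda^{-1}$, locally uniformly in $t$.
\end{proof}

This includes all locally bounded measurable families of Grassmannian projections.
It also includes maximally dissipative local conditions, elliptic or not, which are uniformly smooth in space and measurable in time.

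\subsection{Atiyah--Patodi--Singer conditions}
Let $A_t$ now denote the boundary Dirac operator of the slice $\Sigma_t$, as in \cite[Section~3.2]{BG}.
It is selfadjoint and anticommutes with $\Gamma$.
If it has a kernel, the APS condition has to be completed there.
Choose any weakly measurable, locally bounded family of maps $\kappa_t$ from the $E_-$-part of $\ker A_t$ to its $E_+$-part, for instance $\kappa_t=0$.
Let $B^{\mathrm{APS}}_t$ be the sum of the negative spectral subspace of $A_t$ and the graph of $\kappa_t$.
If $\ker A_t=0$ for almost all $t$, the choice is irrelevant and this is the usual APS condition.

\begin{cor}
In the standard setup, impose on the original spinor either $\psi|_{\partial\Sigma_t}\in B_t^{\mathrm{APS}}$ or $N^{1/2}\psi|_{\partial\Sigma_t}\in B_t^{\mathrm{APS}}$.
\begin{enumerate}[(a)]
\item The forward Cauchy problem is well posed in $L^2$, in the sense of Theorem~\ref{thm:main}.
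\item If $\ker A_t=0$ for almost all $t$, then it is well posed in both time directions. For the second condition the evolution is unitary.
\item If $\ker A_t=0$ for all $t$, then smooth compatible data have a unique smooth solution on all of $M$, depending continuously on the data.
\item Suppose that a continuous eigenvalue $\mu_t$ of $A_t$, with an $L^2$-continuous unit eigenspinor $\phi_t$, has an isolated zero at some $t_0>0$ and changes sign there.
Then some source $f\in C^\infty_\cc$ produces a solution that is not smooth.
\end{enumerate}
\end{cor}

\begin{proof}
Identify $L^2(\partial\Sigma_t)$ unitarily with $L^2(Y)$, so that $R\psi$ corresponds to $N^{1/2}\psi|_{\partial\Sigma_t}$.
Let $F_t$ be the block of $-\sgn A_t$ from $E_-$ to $E_+$, where $\sgn0=0$.
Since $A_t$ anticommutes with $\Gamma$, the space $B_t^{\mathrm{APS}}$ is the graph of $V_t^0=F_t+\kappa_t$.
Our two conditions thus correspond to
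\[
V_t=N^{1/2}V_t^0N^{-1/2}\qquad\text{and}\qquad V_t=V_t^0 .
\]
Measurability holds because $\sgn A_t$ is the strong limit of $A_t(\eps+A_t^2)^{-1/2}$.

Near a given time, choose $a>0$ such that $\pm a$ are not eigenvalues of $A_t$.
By Seeley's construction \cite{S}, the spectral projections for $(a,\infty)$ and $(-\infty,-a)$ are smooth families of classical pseudodifferential operators.
The remaining part of $V_t^0$ is a bounded operator on the spectral subspace for $[-a,a]$.
By the elliptic estimates for $A_t$, it is uniformly smoothing.
Hence both families $V_t$ are locally bounded with unitary principal symbol, and Corollary~\ref{cor:psdo} gives (a).

If $\ker A_t=0$, then $V_t^0$ is unitary, and Corollary~\ref{cor:psdo} applies to $V_t^{-1}$ as well. This gives (b).
In case (c) the family is smooth, and Theorem~\ref{thm:smooth}(a) applies in both time directions.
The two solutions have the same Taylor series at $t=0$.
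In case (d), for $t\ne t_0$ near $t_0$,
\[
\ip{V_t^0\phi_{t,-}}{\phi_{t,+}}=-\tfrac12\sgn\mu_t .
\]
This function jumps at $t_0$, so $V_t$ does not agree almost everywhere with a smooth family.
Theorem~\ref{thm:smooth}(b) finishes the proof.
\end{proof}

Part (c) is the APS result stated in \cite[Section~6.2]{BG}, without its hypotheses on the lapse and the normal field, and for all compatible data.
Parts (a) and (d) describe what happens when the remaining hypothesis, on the kernel, is dropped.

\end{document}
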